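\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\fii}{\varphi}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}
\title[Commensurability of arbitrary geometric subgroups]{Commensurability and abstract commensurability of arbitrary geometric subgroups of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact surface, orientable or not, with finitely many punctures. Every subsurface of $M$ determines a geometric subgroup of the mapping class group. For generic subsurfaces, Stukow decided when two such subgroups are commensurable and computed their commensurators. We solve both problems with no hypothesis on the subsurfaces. We then classify geometric subgroups up to abstract commensurability, allowing the ambient surfaces to differ. This includes the classification of the mapping class groups themselves and of all stabilisers of multicurves. We end with an application to unitary representations.
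\end{abstract}

\maketitle

\section{Introduction}
Denote by $M=M_{g,r}^s$ a compact connected surface of genus $g$ with $r$ holes and $s$ punctures, omitting $r$ or $s$ when it vanishes. As in \cite{St}, a negative genus indicates a nonorientable surface, and $M$ is \emph{closed} if $r=0$. The mapping class group $\M(M)$ consists of the isotopy classes of diffeomorphisms which preserve the set of punctures, fix $\partial M$ pointwise and preserve the orientation if there is one. Euler characteristics are computed with the punctures removed.

A \emph{subsurface} is any compact two-dimensional submanifold $N$ of the interior of $M$ whose boundary misses the punctures. Its \emph{geometric subgroup} $G(N)$ is the image of $\M(N)\to\M(M)$. We always assume $\chi(M)<0$. For the other surfaces a geometric subgroup is finite, infinite cyclic or ${\rm SL}(2,\zz)$.

A subgroup $H_0$ of a group is \emph{virtually contained} in a subgroup $H_1$ if $H_0\cap H_1$ has finite index in $H_0$. They are \emph{commensurable} if each is virtually contained in the other. The \emph{commensurator} $\Comm(H)$ consists of those $f$ for which $fHf^{-1}$ is commensurable with $H$. Two groups are \emph{abstractly commensurable} if they have isomorphic subgroups of finite index.

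Our aim is to settle both commensurability problems for all geometric subgroups. We attach to $N$ a finite collection of domains and circles, its \emph{core}, and we
\begin{itemize}
\item decide when one geometric subgroup is virtually contained in another -- Theorem \ref{t:incl};
\item show that the core is a complete commensurability invariant, and that its stabiliser is $\Comm(G(N))$ -- Theorem \ref{t:comm};
\item classify mapping class groups of closed surfaces with punctures up to abstract commensurability -- Theorem \ref{t:closed};
\item classify all geometric subgroups up to abstract commensurability -- Theorem \ref{t:main}.
\end{itemize}
The last item is the main result. It says that finite index subgroups of $G(N)$ remember exactly how the components of genus $\geq2$ or $\leq-3$ are attached to each other, orientations included, and forget how the other components are attached. Section \ref{s:rep} treats stabilisers in the full complex of curves and the representations induced from them.

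Commensurability inside $\M(M)$ was studied by Paris and Rolfsen \cite{PR} for connected injective subsurfaces of orientable surfaces, and by Paris \cite{Pa} for stabilisers of multicurves. Stukow \cite[Theorems 6.3, 7.1, 7.3, 8.3]{St} treated disconnected subsurfaces and nonorientable surfaces, assuming that the subsurfaces are generic. This assumption excludes, for instance, the complement of a one-sided circle. Our core extends the data in his definition of $\Stab^*(N)$, and Theorem \ref{t:comm} removes the assumption.

The abstract classification is known for mapping class groups of closed orientable surfaces with punctures. It goes back to Ivanov \cite{Iv} and holds even up to measure equivalence \cite{Ki}. In genus $\leq-5$, Atalan and Szepietowski \cite{AS} studied isomorphisms of the full groups, and Irmak and Paris \cite{IP} computed the abstract commensurator for a fixed surface. To our knowledge Theorem \ref{t:closed} is new for nonorientable surfaces, and Theorem \ref{t:main} is new even for orientable ones.

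\section{Preliminaries}
\subsection{Definitions}
A circle in $M$ is \emph{generic} if it bounds no disk with at most one puncture and no unpunctured M\"obius strip. Give $M$ a hyperbolic metric with geodesic boundary and with cusps at the punctures. By a \emph{geodesic} we mean a simple closed one, possibly a component of $\partial M$. Geodesics are identified with isotopy classes of generic circles. Two of them \emph{cross} if they meet and are distinct. A Dehn twist about a two-sided circle $c$ is denoted by $t_c$.

The \emph{pieces} of a finite, possibly empty, set of disjoint geodesics are the components of its complement in the interior of $M$, with the punctures removed. A \emph{domain} is a piece of some such set. An end of a domain $U$ is a cusp or runs along a \emph{frontier geodesic} of $U$. Compactifying every end by a puncture gives a closed surface $U^\circ$, the \emph{type} of $U$. Filling in the cusps and removing collars of the other ends gives a subsurface $U^{\rm c}$ of $M$. A connected subsurface with $\chi<0$, none of whose boundary circles bounds a disk with at most one puncture, is isotopic to $U^{\rm c}$ for a unique domain $U$. Disjoint subsurfaces give disjoint domains.

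The types $M_0^3$, $M_{-1}^2$, $M_{-2}^1$ are \emph{small}, and all other types with $\chi<0$ are \emph{large}. We apply these words also to domains, and to $M_{g,r}^s$ through its type $M_g^{r+s}$.

Let $\Gamma(M)\leq\M(M)$ be the finite index subgroup which fixes every puncture and the local orientation at it. The letter $S$ always denotes a closed surface with punctures and $\chi(S)<0$. We write $S_p$ for $S$ with the puncture $p$ forgotten, $\widehat S$ for $S$ with all punctures forgotten, and $(\widehat S,p)$ if only $p$ is kept.

\subsection{Examples}\label{ss:ex}
The groups $\M(M_0^3)$ and $\M(M_{-1}^2)$ are finite \cite{Ko}, and these surfaces contain no two-sided geodesic. The surface $M_{-2}^1$ contains exactly one. It is nonseparating and its twist generates a finite index subgroup \cite[Appendix]{St2}. The surface $M_{-3}$ contains a unique one-sided geodesic with orientable complement. This complement has type $M_1^1$, and its geometric subgroup has index two in $\M(M_{-3})\cong{\rm GL}(2,\zz)$ \cite{BC,Sc}.

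\subsection{Known properties of mapping class groups}
Mapping class groups are finitely generated and virtually torsion free. We also use the following standard facts; see \cite{FM,Iv2} for orientable surfaces.
\begin{enumerate}
\item[(F1)] Let $c,d$ be two-sided geodesics and $k,l\neq0$. Then $t_c^k$ fixes a geodesic $x$ if and only if $x$ does not cross $c$. The elements $t_c^k,t_d^l$ commute if and only if $c,d$ do not cross, and they can be equal only if $c=d$. (See \cite{PR,St2}; for one-sided $x$ pass to the orientation cover.)
\item[(F2)] If $\chi(S_p)<0$, then forgetting $p$ maps the stabiliser of $p$ onto $\M(S_p)$. The kernel $K_p\cong\pi_1(S_p,p)$ consists of the slides of $p$ along loops which miss the other punctures \cite{Ko}.
\item[(F3)] Every $f\in\M(S)$ has a canonical reduction system $\sigma(f)$. It is a set of disjoint geodesics, is natural under conjugation and is the same for all nonzero powers of $f$. Some power of $f$ is trivial or pseudo-Anosov on each piece \cite{Wu,Ku}. If $f$ is pseudo-Anosov, then $\Comm\langle f\rangle$ is virtually cyclic (for nonorientable $S$, again pass to the orientation cover).
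\item[(F4)] Suppose that each component of $N$ has $\chi<0$ or is an annulus with generic meridian, that no such meridian is isotopic to a boundary circle of another component, and that no complementary component is an unpunctured disk. Then the kernel of $\M(N)\to\M(M)$ is free abelian. A basis consists of the twists about nongeneric boundary circles and the elements $t_bt_{b'}^{-1}$, where $b,b'$ bound a complementary annulus and are twisted in the same direction \cite[Theorem 3.6]{St}.
\item[(F5)] Let $X$ be a nonempty set of geodesics in a domain $U$. If $X$ does not fill $U$, then the subsurface filled by $X$ has a nonempty finite set of frontier geodesics in $U$, and these cross no member of $X$. If $X$ fills $U$, so does a finite subset $X_0$. Its union is connected and meets every geodesic which meets $U$. When $U=S$, only finitely many mapping classes fix all members of $X_0$.
\end{enumerate}

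\subsection{Properties of circles}
\begin{lemma}\label{l:fill}
Let $U$ be a large domain, not of type $M_{-3}$. Every geodesic $x\subset U$ is crossed by a two-sided geodesic in $U$. Hence the two-sided geodesics in $U$ fill $U$.
\end{lemma}
\begin{proof}
If $\chi(U)=-1$, then $U^\circ=M_1^1$ and the claim is clear. Otherwise extend $x$ to a set of disjoint geodesics which cuts $U$ into pairs of pants. If $x$ is adjacent to two different pants, it lies in a domain of type $M_0^4$, and the claim is again clear.

Suppose that $x$ is adjacent to only one pair of pants $P$. Then $P$ meets another pair $P'$ along a geodesic $d$. The domain $Y=P\cup x\cup d\cup P'$ has $\chi=-2$ and at least two ends, and $x$ does not separate it. So some simple arc joins two different ends of $Y$ and crosses $x$ exactly once. Let $y$ be the circle which cuts off a pair of pants containing this arc and these ends. Both sides of $y$ have $\chi=-1$, so $y$ is isotopic to a two-sided geodesic in $Y$. The circle $x$ cannot be isotoped into that pair of pants, since it is nonseparating. It cannot be isotoped to the other side, since it meets the arc an odd number of times. Thus $x$ crosses $y$. The last assertion follows from (F5).
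\end{proof}

\begin{lemma}\label{l:normal}
Let $S\neq M_{-3}$ be large, and let $L\leq\M(S)$ be an infinite subgroup whose normaliser $A$ has finite index. Then every geodesic has an infinite $L$-orbit, and the centraliser of $L$ is finite.
\end{lemma}
\begin{proof}
By Lemma \ref{l:fill} and (F1), all $A$-orbits of geodesics are infinite. By (F5), each of them therefore fills $S$. If $x$ has a finite $L$-orbit, so does every member of $Ax$. A finite index subgroup of $L$ then fixes each member of a finite filling set, which is impossible.

Suppose that the centraliser $C$ is infinite, and take $f\in L$ of infinite order. The group $C$ is normalised by $A$ and preserves $\sigma(f)$. By the first assertion $\sigma(f)=\emptyset$, so $f$ is pseudo-Anosov and $C$ is commensurable with $\langle f\rangle$. Hence $A\leq\Comm\langle f\rangle$ is virtually cyclic. This contradicts Lemma \ref{l:fill} and (F1).
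\end{proof}

\section{Subsurfaces and their cores}
\begin{definition}
A \emph{core} is a pair $(\cU,\cC)$, where $\cU$ is a set of disjoint large domains, not of type $M_{-3}$, and $\cC$ is a set of disjoint two-sided geodesics which miss these domains and include all their two-sided frontier geodesics. Let $E(\cU,\cC)\leq\M(M)$ be generated by the images of $\Gamma(U^{\rm c})$, $U\in\cU$, and the twists $t_c$, $c\in\cC$.
\end{definition}

\begin{proposition}\label{p:ext}
The twists $t_c$, $c\in\cC$, are a basis of the kernel of a central extension
\begin{equation}\label{e:ext}
1\to\zz^{\cC}\to E(\cU,\cC)\to\prod_{U\in\cU}\Gamma(U^\circ)\to1.
\end{equation}
\end{proposition}
\begin{proof}
By (F4) applied to $U^{\rm c}\subset U^\circ$, the group $\Gamma(U^{\rm c})$ is a central extension of $\Gamma(U^\circ)$ by the free abelian group on the boundary twists. Now apply (F4) to the subsurface of $M$ formed by all the $U^{\rm c}$ and by annuli around those $c\in\cC$ which are not frontier geodesics. Its only effect is to kill the boundary twists at ends along one-sided geodesics, and to identify the boundary twists on the two sides of a member of $\cC$.
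\end{proof}

Let $N$ be any subsurface. Discard the components which lie in a disk with at most one puncture. Then add all complementary components which are disks with at most one puncture, and call the result $N^+$. No boundary circle of $N^+$ bounds such a disk. Each component of $N^+$ is an annulus, a M\"obius strip, or has $\chi<0$.

\begin{definition}
The \emph{core of $N$} is the following pair $(\cU(N),\cC(N))$. The set $\cU(N)$ consists of the domains of the large components of $N^+$; if $N^+=M=M_{-3}$, we take instead the domain of type $M_1^1$ from \S\ref{ss:ex}. The set $\cC(N)$ consists of the geodesics isotopic to boundary circles of $N^+$, together with the nonseparating two-sided geodesic of each component of type $M_{-2}^1$. We put $E(N)=E(\cU(N),\cC(N))$.
\end{definition}

\begin{proposition}\label{p:index}
The group $E(N)$ is a finite index subgroup of $G(N)$.
\end{proposition}
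\begin{proof}
The discarded components contribute nothing to $G(N)$. Let $V$ be a component of $N^+$. Every element of $\Gamma(V)$ has a representative which is the identity on the added disks. Indeed, it preserves local orientations at the punctures, and an unpunctured disk in a nonorientable $V$ can be reflected by an isotopy. Hence $G(N)$ lies between the image of $\prod_V\Gamma(V)$ and $G(N^+)$. In particular it contains $E(N)$. By \S\ref{ss:ex}, $E(N)$ has finite index in $G(N^+)$.
\end{proof}

\section{Commensurability and commensurators}
Let $\cT(N)$ be the set of two-sided geodesics which can be isotoped into $N$.

\begin{lemma}\label{l:twist}
For a two-sided geodesic $c$ the following are equivalent:
\begin{enumerate}
\item $c\in\cT(N)$;
\item $t_c^k\in G(N)$ for some $k\neq0$;
\item $c$ belongs to $\cC(N)$ or lies in a member of $\cU(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
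Clearly (1) implies (2). Condition (3) implies (1), since a circle in $N^+$ can be pushed off the added disks. Assume (2). By Proposition \ref{p:index} we may take $t_c^k\in E(N)$. This group fixes the members of $\cC(N)$ and all frontier geodesics of members of $\cU(N)$. By (F1), $c$ crosses none of them. If (3) fails, then $(\cU(N),\cC(N)\cup\{c\})$ is a larger core. Comparing the sequences \eqref{e:ext} for the two cores gives $t_c^k\in\zz^{\cC(N)}$, which contradicts Proposition \ref{p:ext}.
\end{proof}

\begin{theorem}\label{t:incl}
For arbitrary subsurfaces $N_0,N_1$ of $M$ the following are equivalent:
\begin{enumerate}
\item $G(N_0)$ is virtually contained in $G(N_1)$;
\item $\cT(N_0)\subseteq\cT(N_1)$;
\item $\cC(N_0)\subseteq\cT(N_1)$, and each member of $\cU(N_0)$ is contained in a member of $\cU(N_1)$;
\item $E(N_0)\leq E(N_1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{l:twist}, (1) implies (2). Assume (2) and let $U\in\cU(N_0)$. By Lemma \ref{l:fill}, $U$ is filled by a finite set $X_0\subseteq\cT(N_1)$. Each member of $X_0$ crosses another one, so none belongs to $\cC(N_1)$. Their union is connected, so by Lemma \ref{l:twist} it lies in a single $U'\in\cU(N_1)$. The frontier geodesics of $U'$ miss this union, and hence miss $U$. Thus $U\subseteq U'$, which proves (3).

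If (3) holds, then the generators of $E(N_0)$ lie in $E(N_1)$, which gives (4). Finally, (4) implies (1) by Proposition \ref{p:index}.
\end{proof}

\begin{theorem}\label{t:comm}
Two geometric subgroups of $\M(M)$ are commensurable if and only if their subsurfaces have the same core. For every subsurface $N$, the group $\Comm(G(N))$ is the stabiliser of the core of $N$. It is also the normaliser of $E(N)$.
\end{theorem}
\begin{proof}
If $G(N_0)$ and $G(N_1)$ are commensurable, Theorem \ref{t:incl} gives $\cU(N_0)=\cU(N_1)$ and $\cT(N_0)=\cT(N_1)$. Then $\cC(N_0)=\cC(N_1)$ by Lemma \ref{l:twist}. Equal cores give $E(N_0)=E(N_1)$, which in turn implies commensurability. For the rest, apply these equivalences to $N$ and $f(N)$.
\end{proof}

\section{Euler classes}
Cohomology has rational coefficients. Restriction to a finite index subgroup is then injective, and we omit it from the notation.

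Let $p$ be a puncture of $S$ with a chosen local orientation, and let $D$ be an open disk around $p$. Let $\psi_p\in H^2(\Gamma(S))$ be the class of the central extension
\[1\to\zz\to\Gamma(S\setminus D)\to\Gamma(S)\to1,\]
where $\zz$ is generated by the right twist about $\partial D$. Reversing the local orientation changes the sign of $\psi_p$. The class is natural under diffeomorphisms, and under forgetting other punctures as long as $\chi$ stays negative. The next lemma is well known for orientable surfaces.

\begin{lemma}\label{l:psi}
If $\chi(\widehat S)\geq0$, then $\psi_p=0$ for all $p$. If $\chi(\widehat S)<0$, then the classes $\psi_p$ are linearly independent, and $\pm\psi_p$ is pulled back from the Euler class of the action of $\Gamma(\widehat S,p)$ on the boundary circle of $\pi_1(\widehat S,p)$.
\end{lemma}
\begin{proof}
In the first case $\psi_p$ is pulled back from one of $M_0^3$, $M_1^1$, $M_{-1}^2$, $M_{-2}^1$. Their mapping class groups are finite or virtually free, so $H^2=0$.

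Let $\chi(\widehat S)<0$. If $S$ is orientable, put $\Sigma=\widehat S$. Otherwise let $\Sigma$ be the orientation cover of $\widehat S$, with deck involution $\tau$. For orientable $S$ the description of $\psi_p$ is in \cite[\S5.5]{FM}. For nonorientable $S$, both the extension and the circle action are pulled back under the lifting homomorphism $\Gamma(\widehat S,p)\to\Gamma(\Sigma,\tilde p)$, so the description persists.

Let $p_1,\dots,p_n$ be the punctures. Let $F\subset\Sigma^n$ be the complement of the submanifolds $\{x_i=x_j\}$ and, in the nonorientable case, $\{x_i=\tau x_j\}$, for $i<j$. Sliding the punctures defines a homomorphism $\pi_1(F)\to\Gamma(S)$. Under it $\psi_{p_i}$ pulls back to the restriction of $\pm\chi(\Sigma)\omega_i$, where $\omega_i\in H^2(\Sigma^n)$ is the orientation class of the $i$-th factor. By duality, the kernel of $H^2(\Sigma^n)\to H^2(F)$ is spanned by the classes of the removed submanifolds. Only those with indices $i,j$ have a component in the K\"unneth summand $H^1(\Sigma)\otimes H^1(\Sigma)$ with these indices. Up to sign, the components correspond to the endomorphisms ${\rm id}$ and $\tau^*$ of $H^1(\Sigma)$. These are linearly independent, because $\tau^*$ reverses the intersection form. So the kernel meets the span of the $\omega_i$ trivially.
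\end{proof}

Let $(\cU,\cC)$ be the core of $N$. Orient an annulus around each $c\in\cC$. This gives a local orientation at every end which runs along $c$. By the proof of Proposition \ref{p:ext}, the $c$-coordinate of the class of \eqref{e:ext} is
\begin{equation}\label{e:ec}
e_c=\sum_p\psi_p\in\bigoplus_{U\in\cU}H^2(\Gamma(U^\circ))\subseteq H^2\Big(\prod_{U\in\cU}\Gamma(U^\circ)\Big),
\end{equation}
where $p$ ranges over the ends of members of $\cU$ along $c$. There are at most two such ends. Let $W(N)$ be the span of the classes $e_c$.

\begin{proposition}\label{p:crit}
Let $N\subseteq M$ and $N'\subseteq M'$ have cores $(\cU,\cC)$ and $(\cU',\cC')$. Then $G(N)$ and $G(N')$ are abstractly commensurable if and only if $|\cC|=|\cC'|$ and there exist
\begin{itemize}
\item a bijection $U\mapsto U'$ from $\cU$ to $\cU'$, and
\item isomorphisms $\fii_U$ between finite index subgroups of $\Gamma(U^\circ)$ and of $\Gamma(U'^\circ)$,
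\end{itemize}
such that $\fii=\prod\fii_U$ satisfies $\fii^*W(N')=W(N)$.
\end{proposition}
\begin{proof}
Take an isomorphism $E_0\to E_0'$ between finite index subgroups of $E(N)$ and $E(N')$. We may assume that their projections to the factors in \eqref{e:ext} are torsion free. By Lemma \ref{l:normal} their centres are $E_0\cap\zz^{\cC}$ and $E_0'\cap\zz^{\cC'}$. So $|\cC|=|\cC'|$, and we obtain an isomorphism $\fii$ of the central quotients with $\fii^*W(N')=W(N)$.

Restrict $\fii$ to a product $\prod A_U$ of finite index subgroups. For $V\in\cU'$, the projections of the groups $\fii(A_U)$ to $\Gamma(V^\circ)$ commute with each other and generate a finite index subgroup. By Lemma \ref{l:normal}, exactly one of them is nontrivial. This defines a map $\cU'\to\cU$, which is onto because $\fii$ is injective. By symmetry $|\cU|=|\cU'|$. So the map is a bijection and $\fii$ is a product.

Conversely, let $A$ be the domain of $\fii$ and put $k=|\cC|$. The sequences \eqref{e:ext} give two central extensions of $A$ by $\zz^k$, of finite index in $E(N)$ and $E(N')$. Their classes are linear maps $(\qq^k)^*\to H^2(A)$ with the same image, so they differ by an element of ${\rm GL}(k,\qq)$. We may therefore identify the kernels with lattices $\Lambda,\Lambda'\subset\qq^k$ so that the two cocycles differ by the coboundary of some $u\colon A\to\qq^k$. Modulo $\Lambda+\Lambda'$, the map $u$ is a homomorphism from a finitely generated group to a torsion abelian group. Hence $u$ takes values in a lattice $\Lambda''\supseteq\Lambda+\Lambda'$. Both extensions then embed with finite index in one extension of $A$ by $\Lambda''$.
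\end{proof}

\section{Mapping class groups of closed surfaces}
For $S=M_g^n$ put $h=2g$ if $g\geq0$, and $h=-g$ otherwise. We call $h$ the \emph{Euler genus}. The maximal rank of a free abelian subgroup of $\M(S)$ is
\[\rho(S)=\lfloor 3h/2\rfloor+n-3\]
by \cite{BLM,Ku}. We call it the \emph{rank} of $S$. It is invariant under abstract commensurability.

Following \cite{St}, a two-sided geodesic $c$ is \emph{reduced} if none of its pieces has type $M_{-2}^1$. In that case $\Stab(c)$ contains $E(\cU,\{c\})$ with finite index, where $\cU$ is the set of large pieces of $c$. The next proposition follows Ivanov's strategy \cite{Iv}. For $S=S'$ of genus $\leq-5$ it is contained in \cite[Theorem 3.1]{IP}.

\begin{proposition}\label{p:curves}
Let $S,S'$ have rank at least $2$ and be different from $M_{-2}^2$. Let $\fii\colon A\to B$ be an isomorphism between finite index subgroups of $\M(S)$ and $\M(S')$. There is a bijection $\fii_*$ between the sets of reduced geodesics of $S$ and $S'$ which preserves crossing and disjointness, and satisfies $\fii_*(fc)=\fii(f)\fii_*(c)$ for $f\in A$.
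\end{proposition}
\begin{proof}
We begin with three observations, valid in both surfaces.

(i) \emph{If $c$ is reduced, then $\Stab(c)$ is not virtually cyclic.} Otherwise all pieces of $c$ have type $M_0^3$ or $M_{-1}^2$. Then $\chi(S)=-1$, or $S$ is one of $M_0^4$, $M_{-1}^3$, $M_{-2}^2$. All of these are excluded.

(ii) \emph{If $c,d$ are reduced and $\Stab(c)$ is virtually contained in $\Stab(d)$, then $c=d$.} By (F1), $d$ does not cross $c$. If $d\neq c$, then $d$ lies in a large piece of $c$, and its $\Stab(c)$-orbit is infinite by Lemma \ref{l:fill}.

(iii) \emph{If $f$ has infinite order, then $\Comm\langle f\rangle$ is virtually cyclic or is virtually contained in the stabiliser of a reduced geodesic.} This group preserves $\sigma(f)$. Suppose that $\sigma(f)$ contains a two-sided $c$. Then either $c$ is reduced, or $\Stab(c)$ virtually fixes the two-sided geodesic of a piece of type $M_{-2}^1$, which is nonseparating and hence reduced. If there is no such $c$, then $\sigma(f)$ has a single piece $U$, and its stabiliser contains $E(\{U\},\emptyset)\cong\Gamma(U^\circ)$ with finite index. A power of $f$ is pseudo-Anosov in $U^\circ$, and (F3) applies.

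Let $c$ be reduced, let $1\neq t_c^k\in A$ and put $f=\fii(t_c^k)$. By (F1), $\Comm\langle t_c^k\rangle=\Stab(c)$. By (i) and (iii), $\fii(A\cap\Stab(c))$ is virtually contained in $\Stab(c')$ for a reduced $c'$. Likewise $\fii^{-1}(B\cap\Stab(c'))$ is virtually contained in $\Stab(c'')$ for a reduced $c''$, and $c''=c$ by (ii). So $\fii(A\cap\Stab(c))$ is commensurable with $\Stab(c')$. Hence a power of $f$ lies in $\Stab(c')$ and centralises a finite index subgroup of it. By Proposition \ref{p:ext} and Lemma \ref{l:normal}, some nonzero power of $f$ is a power of $t_{c'}$. Put $\fii_*(c)=c'$. The required properties follow from (F1), and $(\fii^{-1})_*$ is the inverse of $\fii_*$.
\end{proof}

\begin{lemma}\label{l:rank2}
The mapping class groups of $M_0^5$, $M_{-1}^4$, $M_{-2}^2$ and $M_{-3}^1$ are pairwise not abstractly commensurable.
\end{lemma}
\begin{proof}
By (F2) and \S\ref{ss:ex}, each of the first two groups is virtually an extension of one nonabelian free group of finite rank by another. The third is virtually $F_2\rtimes\zz$. So these three have virtual cohomological dimension at most $2$, and only the third has Euler characteristic zero. The fourth contains the fundamental group of a closed aspherical surface bundle over the circle, so its dimension is at least $3$. It remains to compare the first two.

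Suppose that $\fii$ is an isomorphism between finite index subgroups of $\M(M_{-1}^4)$ and $\M(M_0^5)$. All two-sided geodesics in these surfaces are reduced. Let $c\subset M_{-1}^4$ bound a twice punctured disk. The large pieces of $c$ and $\fii_*(c)$ have types $M_{-1}^3$ and $M_0^4$. Pass to the central quotients of the stabilisers, as in Proposition \ref{p:crit}. We obtain an isomorphism between finite index subgroups of $\M(M_{-1}^3)$ and $\M(M_0^4)$, and an equivariant bijection between the sets of two-sided geodesics of these surfaces.

For a group $F$ acting on a set $X$, let $\kappa(F)$ be the dimension of the kernel of
\[H_1(F;\qq[X])=\bigoplus_{x\in X/F}H_1(\Stab_F(x);\qq)\longrightarrow H_1(F;\qq).\]
By the transfer, $\kappa$ does not decrease on passing to a finite index subgroup. We take for $X$ the set of two-sided geodesics.

The group $\Gamma(M_0^4)$ is the fundamental group of a pair of pants, and geodesics correspond bijectively, through their stabilisers, to its maximal peripheral subgroups. The boundary classes of a connected orientable surface satisfy exactly one linear relation. Thus $\kappa=1$ for every finite index subgroup.

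Let $p_1,p_2,p_3$ be the punctures of $M_{-1}^3$. The group $K_{p_3}$ is free of rank $2$ and has finite index. It preserves the homotopy class of each circle in the surface $M_{-1}^2$ obtained by forgetting $p_3$. Hence the following four geodesics lie in different orbits: the boundaries of disks around $\{p_1,p_3\}$ and around $\{p_2,p_3\}$, and the boundaries of M\"obius strips containing $p_3$ around the two nonhomotopic one-sided circles of $M_{-1}^2$. Each stabiliser contains a power of a twist, so it is a nontrivial free group. Therefore $\kappa(K_{p_3})\geq4-2=2$, a contradiction.
\end{proof}

Suppose that $S$ has rank $\rho\geq3$, Euler genus $h$ and $n$ punctures. There are three kinds of reduced geodesics $c$ with exactly one large piece. The table lists the Euler genus, the number of punctures and the rank of the type $T_c$ of that piece.
\[
\begin{array}{ll|c|c|c}
{\rm(a)}&\text{nonseparating}&h-2&n+2&\rho-1\\
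{\rm(b)}&\text{bounds a twice punctured disk}&h&n-1&\rho-1\\
{\rm(c)}&\text{bounds a once punctured M\"obius strip}&h-1&n&\rho-\epsilon
\end{array}
\]
Here $\epsilon=1$ for odd $h$ and $\epsilon=2$ for even $h$. Applying Proposition \ref{p:crit} to stabilisers, we obtain:
\begin{itemize}
\item[$(*)$] $\fii_*$ preserves the union of the kinds (a), (b), (c), and $\M(T_c)$ is abstractly commensurable with $\M(T_{\fii_*(c)})$.
\end{itemize}

Write $S\approx S'$ if $S$ and $S'$ are diffeomorphic or belong to the same one of the sets
\[\{M_0^4,\ M_1^1,\ M_{-1}^3,\ M_{-3}\},\qquad\{M_0^5,\ M_1^2\},\qquad\{M_0^6,\ M_2\}.\]

\begin{theorem}\label{t:closed}
Let $S$ and $S'$ be large. Then $\M(S)$ and $\M(S')$ are abstractly commensurable if and only if $S\approx S'$.
\end{theorem}
\begin{proof}
The first set consists of all large surfaces of rank $1$. Their mapping class groups are virtually nonabelian free. The other two sets come from the hyperelliptic involutions, and they are the only coincidences between orientable surfaces of rank at least $2$ \cite[Theorem 1.2]{Ki}.

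So assume that the groups are abstractly commensurable, that $S$ is nonorientable and that $\rho=\rho(S)=\rho(S')\geq2$. We show by induction on $\rho$ that $S'$ is diffeomorphic to $S$. The case $\rho=2$ is Lemma \ref{l:rank2}, since the only other surface of this rank is $M_1^2$.

Let $\rho\geq3$. Let $D(S)$ be the set of Euler genera of the nonorientable surfaces $T_c$ of rank $\rho-1$. By $(*)$ and induction, $D(S)=D(S')$. The table shows that $D(S)=\{h\}$ if $h\leq2$, and that $\min D(S)=h-2$ if $h\geq3$. In particular $D(S')\neq\emptyset$, so $S'$ is nonorientable. If $h=h'$, then the rank gives $n=n'$.

Otherwise we may assume $h<h'$. Comparing minima gives $h\leq2$ and $h'=h+2$. Since $h'\notin D(S')$, we have $n'\leq1$, and $\rho\geq3$ forces $h'=4$. So $(S,S')$ is $(M_{-2}^3,M_{-4})$ or $(M_{-2}^4,M_{-4}^1)$. Consider the surfaces $T_c$ of rank $\rho-2$. In the first case $S$ has one and $S'$ has none. In the second case they are $M_{-1}^4$ and $M_{-3}^1$. In view of Lemma \ref{l:rank2}, both cases contradict $(*)$.
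\end{proof}

\section{Puncture slides}
To apply Proposition \ref{p:crit} we must know how isomorphisms act on the classes $\psi_p$. In genus $\leq-5$ this can be deduced from \cite{IP}. The argument below also covers the genera $-3$ and $-4$. It uses Putman's way of proving connectivity from a generating set \cite{Pu}, and the graph of punctured annuli of Kent, Leininger and Schleimer \cite{KLS}.

Throughout this section $S=M_{-h}^n$ with $h\geq3$ and $n\geq2$, and $\fii\colon A\to B$ is an isomorphism between finite index subgroups of $\Gamma(S)$.

\begin{definition}
A \emph{band} is either a geodesic bounding a once punctured M\"obius strip, or a pair of nonseparating two-sided geodesics, each with nonorientable complement, which bound a once punctured annulus. The enclosed puncture is the \emph{label} of the band. Two bands are \emph{compatible} if they are distinct and their geodesics do not cross.
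\end{definition}

The domain enclosed by a band contains no two-sided geodesic. So compatible bands enclose disjoint domains and have different labels.

\begin{lemma}\label{l:bands}
The map $\fii_*$ sends bands to bands.
\end{lemma}
\begin{proof}
All surfaces $T_c$ have rank at least $2$. By $(*)$ and Theorem \ref{t:closed}, the orientability of $T_c$ is preserved, and so is its Euler genus if it is nonorientable. An orientable $T_c$ occurs only for kind (a) if $h$ is even, and only for kind (c) if $h$ is odd. Hence $\fii_*$ preserves each kind. This settles the case of M\"obius strips.

Let $\{a,b\}$ be an annular band, with image $\{a',b'\}$. Both $a'$ and $b'$ are nonseparating with nonorientable complement. Apply Proposition \ref{p:crit} to $\Stab(a)\cap\Stab(b)$. It shows that $\{a',b'\}$ has exactly one large piece, and by Theorem \ref{t:closed} its type satisfies $T\approx M_{-(h-2)}^{n+1}$. There are three possibilities: $a'\cup b'$ does not separate, or it bounds a M\"obius strip with a hole, or it bounds a once punctured annulus. The Euler genus of $T$ is then $h-4$, $h-3$ or $h-2$ respectively.

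If $(h,n)\neq(3,2)$, then $T$ has rank at least $2$. So $T=M_{-(h-2)}^{n+1}$ and the third possibility holds. Let $(h,n)=(3,2)$. The first possibility cannot occur. In the second, one piece is planar and the other contains no puncture of $S$, so no geodesic of kind (c) misses $a'\cup b'$. But some geodesic of kind (c) misses $a\cup b$, a contradiction.
\end{proof}

\begin{lemma}\label{l:labels}
For each puncture $p$ there is an annular band $\beta$ with label $p$ such that all bands $\fii_*(k\beta)$, $k\in K_p$, have the same label.
\end{lemma}
\begin{proof}
Call two bands with label $p$ \emph{related} if both are compatible with each member of one family of $n-1$ pairwise compatible bands. The images of that family have $n-1$ different labels, so the images of related bands have the same label. The equivalence relation generated in this way is $K_p$-invariant. It suffices to find a $K_p$-invariant class which contains an annular band.

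Let $R$ be a torus with one hole and $h-3$ crosscaps, containing the punctures other than $p$. Present $S$ as $R$ with antipodal points of $\partial R$ identified. Then $\partial R$ becomes a one-sided loop $\alpha$, and we place $p$ on it. The group $\pi_1(S_p,p)$ is generated by $\alpha$ and by the following simple loops in $R$, based at a preimage of $p$:
\begin{itemize}
\item the two standard loops $x,y$ of the handle;
\item for each puncture in $R$, the product of $x$ with a standard loop around that puncture;
\item for each crosscap, a one-sided loop through it which avoids the handle.
\end{itemize}
The loops in the first two items are two-sided and nonseparating in $R$. If $\gamma$ is $\alpha$ or one of the listed loops, the boundary of its regular neighbourhood in $S$ is a band $\beta(\gamma)$ with label $p$. The slide of $p$ along $\gamma$ fixes this band.

Let $\gamma$ be one of the listed loops. Its complement in the interior of $R$ is connected. It contains a two-sided circle $\delta$ which does not separate $R$, namely a parallel copy of $\gamma$ or a circle in the handle. Move $\delta$ inside this complement until it passes through all $n-1$ punctures of $R$. A thin annulus around $\delta$ can be cut into $n-1$ once punctured annuli. These give pairwise compatible bands, each compatible with $\beta(\gamma)$ and with $\beta(\alpha)$. So $\beta(\gamma)$ is related to $\beta(\alpha)$.

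Thus every generator of $K_p$ fixes a member of the class of $\beta(\alpha)$. This class is therefore invariant, and it contains the annular band $\beta(x)$.
\end{proof}

\begin{proposition}\label{p:mono}
There is a permutation $p\mapsto p'$ of the punctures such that $\fii^*\psi_{p'}=\pm\psi_p$ for all $p$.
\end{proposition}
\begin{proof}
We may assume that $A$ and $B$ have torsion free images in $\M(\widehat S)$. By (F2), their images remain torsion free when any set of punctures is forgotten.

Take $\beta=\{a,b\}$ as in Lemma \ref{l:labels}, and let $p'$ be the common label. Consider an isotopy of $S_p$ which slides $a$ onto $b$ and carries $p$ across $b$. Follow it by returning $p$ along a path which misses $b$. The result is a slide $k_0\in K_p$ along a loop crossing $b$ once, and $k_0(a)=b$. The group $K_p$ is generated by $k_0$ and the slides along loops missing $b$, and the latter fix $b$. So the graph with vertex set $K_pb$ and edge set $K_p\beta$ is connected. It follows that all circles $\fii_*(kb)$, $k\in K_p$, are isotopic in $S_{p'}$.

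The image of $\fii(A\cap K_p)$ in $\M(S_{p'})$ therefore fixes a nonseparating circle. It is normalised by the image of $B$. By Lemma \ref{l:normal} it is finite, and hence trivial. So $\fii(A\cap K_p)\leq K_{p'}$. The same argument applies to $\fii^{-1}$. For $q\neq p$ the group $K_p$ is not virtually contained in $K_q$, as one sees by forgetting all punctures except $p$. Consequently $p\mapsto p'$ is a permutation, and $\fii(A\cap K_p)=B\cap K_{p'}$.

In the group of mapping classes which fix each puncture, $P=\prod_qK_q$ is the kernel of the map to $\M(\widehat S)$, and $P_p=\prod_{q\neq p}K_q$ is the kernel of the map to $\M(\widehat S,p)$. Let $A_0\leq A$ be normal and of finite index in that group. The corresponding products of the subgroups $A_0\cap K_q$ have finite index in $P$ and in $P_p$. By torsion freeness and symmetry we obtain
\[\fii(A\cap P)=B\cap P,\qquad\fii(A\cap P_p)=B\cap P_{p'}.\]
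So $\fii$ descends to an isomorphism between the images of $A$ in $\Gamma(\widehat S,p)$ and of $B$ in $\Gamma(\widehat S,p')$. This isomorphism matches their intersections with the normal subgroups $P/P_p\cong\pi_1(\widehat S,p)$ and $P/P_{p'}\cong\pi_1(\widehat S,p')$. The intersections have finite index in these surface groups, so we get a homeomorphism of the boundary circles. It conjugates the two actions, because both are induced by conjugation on the surface groups. Their Euler classes thus agree up to sign, and Lemma \ref{l:psi} completes the proof.
\end{proof}

\section{Abstract commensurability -- geometric interpretation}
\begin{definition}
A domain $U\in\cU(N)$ is \emph{heavy} if its genus is $\geq2$ or $\leq-3$ and $U^\circ\neq M_2$. Otherwise it is \emph{light}. The \emph{heavy part} $H(N)$ is obtained from the disjoint union of the surfaces $U^{\rm c}$, with $U$ heavy, as follows. Collapse to a puncture every boundary circle which runs along a one-sided geodesic. Whenever two boundary circles run along the two sides of the same $c\in\cC(N)$, join them by the annulus between them in $M$, and call $c$ a \emph{seam}.
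\end{definition}

The surface $H(N)$ may be empty or disconnected.

\begin{theorem}\label{t:main}
Let $N\subseteq M$ and $N'\subseteq M'$ be arbitrary subsurfaces. Then $G(N)$ and $G(N')$ are abstractly commensurable if and only if
\begin{enumerate}
\item $|\cC(N)|=|\cC(N')|$;
\item there is a bijection $U\mapsto U'$ between the light domains of $N$ and of $N'$ with $U^\circ\approx U'^\circ$;
\item there is a diffeomorphism $H(N)\to H(N')$ which maps the set of punctures onto the set of punctures and the set of seams onto the set of seams.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{l:psi}, only the ends of heavy domains contribute to \eqref{e:ec}, and their classes $\psi_p$ are linearly independent. Thus $W(N)$ has a basis consisting of one class $\psi_p$ for each boundary circle of $H(N)$ and one class $\psi_p+\psi_q$ for each seam. These vectors have pairwise disjoint supports.

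Assume (1)--(3). The diffeomorphism in (3) induces isomorphisms $\Gamma(U^\circ)\to\Gamma(U'^\circ)$ for the heavy domains, and these match the two bases up to signs. For the light domains take any isomorphisms provided by Theorem \ref{t:closed}. Then Proposition \ref{p:crit} applies.

Conversely, assume that the groups are abstractly commensurable. Proposition \ref{p:crit} gives (1), a bijection $U\mapsto U'$ and isomorphisms $\fii_U$. By Theorem \ref{t:closed}, $U^\circ\approx U'^\circ$ for all $U$. No heavy domain has its type in one of the three exceptional sets. So (2) holds, and each heavy domain corresponds to one of the same type.

Call an end \emph{attached} if it runs along a two-sided geodesic. We claim that for each heavy $U$ there is a diffeomorphism $\theta\colon U^\circ\to U'^\circ$ such that
\begin{equation}\label{e:theta}
\fii_U^*\psi_{\theta(p)}=\lambda_p\psi_p,\qquad\lambda_p\neq0,
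\end{equation}
whenever $p$ or $\theta(p)$ is attached, with $\lambda_p=1$ if $U$ is orientable. Here local orientations are transported by $\theta$. If $U$ has no ends, there is nothing to prove. If $U$ is orientable and has an end, we use Ivanov's theorem \cite[Theorem 2]{Iv}: for a punctured surface of genus at least $2$, every isomorphism between finite index subgroups of the mapping class group is induced by a diffeomorphism, possibly reversing the orientation. If $U$ is nonorientable with at least two ends, we use Proposition \ref{p:mono} and choose $\theta$ to realise the resulting bijection of punctures. If $U$ is nonorientable with one end $p$, then the projection of $W(N)$ to $H^2(\Gamma(U^\circ))$ is $\qq\psi_p$ when $p$ is attached and zero otherwise. The same holds for $U'$, and $\fii_U^*$ matches the two projections. This proves the claim.

By \eqref{e:theta}, $\fii^*$ maps the basis of $W(N')$ to a basis of $W(N)$ with pairwise disjoint supports. Such a basis is unique up to order and scalars, since it represents the nonzero vectors of minimal support. Hence the maps $\theta$ match the ends which give boundary circles of the heavy parts. They also match the pairs of ends which give seams. The remaining ends give the punctures, so these are matched too.

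It remains to glue the maps $\theta$ along the seams. Let $c$ be a seam with $e_c=\psi_p+\psi_q$. For the corresponding seam $c'$ we have $e_{c'}=\pm(\psi_{\theta(p)}+\varepsilon\psi_{\theta(q)})$ with $\varepsilon=\pm1$. The maps extend over the annulus around $c$ exactly when $\varepsilon=1$. If both ends belong to orientable domains, then $\fii^*e_{c'}=\pm(\psi_p+\varepsilon\psi_q)$. This is a multiple of $e_c$, so $\varepsilon=1$. If one end, say $p$, belongs to a nonorientable domain, we may precompose $\theta$ with a slide of $p$ along a one-sided loop. This fixes all punctures and reverses the local orientation only at $p$. So it changes $\varepsilon$ for this seam and for no other. We can therefore glue along all seams, which proves (3).
\end{proof}

Taking for $N$ the complement of a collar of $\partial M$, we obtain the following.

\begin{corollary}
The mapping class groups of large surfaces $M_{g,r}^s$ and $M_{g',r'}^{s'}$ are abstractly commensurable if and only if $r=r'$ and $M_g^{r+s}\approx M_{g'}^{r'+s'}$.\qed
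\end{corollary}

\begin{example}
For $g\geq1$ consider three groups: $\M(M_{g,1}^1)$, the stabiliser of a nonseparating circle in $M_{g+1}$, and the stabiliser of a two-sided circle with orientable complement in $M_{-2g-2}$. Each is virtually a central extension of $\Gamma(M_g^2)$ by $\zz$. For $g=1$ the heavy parts are empty, and all three groups are abstractly commensurable. For $g\geq2$ the heavy parts are the three ambient surfaces, and no two of the groups are abstractly commensurable.
\end{example}

\section{Irreducible representations}\label{s:rep}
Assume that $\chi(M)\leq-2$. A simplex $\sigma$ of the complex of curves is a nonempty set of disjoint geodesics in the interior of $M$, one-sided or two-sided. Let $M_\sigma$ be the complement of a regular neighbourhood of $\sigma\cup\partial M$. Then $G(M_\sigma)$ has finite index in $\Stab(\sigma)$.

Define $\sigma^\flat$ by deleting from $\sigma$ the one-sided geodesics adjacent to small pieces of $\sigma$, and adding the two-sided geodesic of every piece of $\sigma$ of type $M_{-2}^1$. Call $\sigma$ \emph{saturated} if $\sigma^\flat=\sigma$.

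\begin{proposition}\label{p:stab}
The groups $\Stab(\sigma_0)$ and $\Stab(\sigma_1)$ are commensurable if and only if $\sigma_0^\flat=\sigma_1^\flat$. Moreover, $\Comm(\Stab(\sigma))=\Stab(\sigma^\flat)$. The stabiliser of a simplex equals its commensurator if and only if it is the stabiliser of a saturated simplex.
\end{proposition}
\begin{proof}
The simplex $\sigma^\flat$ consists of the interior members of $\cC(M_\sigma)$ and the one-sided frontier geodesics of members of $\cU(M_\sigma)$. Gluing one-sided geodesics back to a small piece gives a nonorientable domain with $\chi=-1$ and at least one end, which is again small. So $\sigma$ and $\sigma^\flat$ have the same large pieces. Hence $\sigma^\flat$ and the core of $M_\sigma$ determine each other, and Theorem \ref{t:comm} gives the first two assertions.

No one-sided member of $\sigma^\flat$ is adjacent to a small piece, so $\sigma^{\flat\flat}$ is saturated. If $\Stab(\sigma)$ equals its commensurator, then $\Stab(\sigma)=\Stab(\sigma^\flat)=\Stab(\sigma^{\flat\flat})$. The converse follows from the second assertion.
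\end{proof}

Suppose that a countable group acts on a set, and that distinct points have noncommensurable stabilisers. Burger and de la Harpe \cite{BH}, building on work of Mackey, showed that finite dimensional irreducible unitary representations of the stabilisers then induce irreducible representations. These are inequivalent for different orbits, and for inequivalent representations of one stabiliser. Proposition \ref{p:stab} now gives the following.

\begin{corollary}
Let $\sigma$ range over representatives of the orbits of saturated simplexes, and let $\pi$ range over the classes of finite dimensional irreducible unitary representations of $\Stab(\sigma)$. The representations ${\rm Ind}_{\Stab(\sigma)}^{\M(M)}\pi$ are irreducible and pairwise inequivalent.\qed
\end{corollary}

This was proved in \cite{Pa} for orientable $M$, and in \cite[Corollary 9.8]{St} for the reduced simplexes of that paper. Those are saturated and contain no one-sided circles.

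\end{document}
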